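\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exe}[thm]{Example}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\xra}[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator{\spn}{span}

\title{The braid index bounds the order of a generalized crossing change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a knot of braid index $b$ admits no cosmetic generalized crossing change of order
$|m|\geq b-1$. We also prove that, if two knots differ by a non-nugatory generalized crossing
change of order $m$, then their braid indices add up to at least $|m|+2$. This inequality is sharp
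for every $m\neq 0$. Both results come from the $a$-grading of HOMFLY-PT homology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we bound the order of a generalized crossing change by the braid index. Such a change,
of order $m\neq0$, inserts $m$ full twists into two oppositely oriented strands of a knot $K$. It is
called nugatory if the circle around the two strands bounds a disc in the complement of $K$, and
cosmetic if it is not nugatory and the new knot $K'$ is isotopic to $K$. The generalized cosmetic
crossing conjecture says that cosmetic changes do not exist. For $m=\pm1$ it is due to Lin
\cite[Problem 1.58]{kirby}. Writing $b$ for the braid index, we show that every non-nugatory change
satisfies
$$|m|\leq b(K)+b(K')-2,$$
and that every cosmetic one satisfies
$$|m|\leq b(K)-2.$$
There is no hypothesis on the knot or on the circle. The first inequality is optimal. The second one
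proves the conjecture for every knot in all orders $|m|\geq b(K)-1$. We do not prove the whole
conjecture: our argument says nothing about the orders $1\leq|m|\leq b(K)-2$, unless the HOMFLY-PT
homology of $K$ is narrower than the braid index allows.

Much of the earlier work restricts the knot. It covers the unknot~\cite{ST}, two-bridge
knots~\cite{torisu}, fibred knots~\cite{kalf}, genus one knots with non-trivial Alexander
polynomial~\cite{ito}, and certain knots whose branched double cover is an L-space~\cite{LM}.
Balm~\cite{balm} reduced the orders $|m|\geq6$ to hyperbolic knots. Closest to our approach are two
applications of Khovanov homology. Wang~\cite{wang} distinguished the knots obtained by twisting a
non-trivial band which joins the components of a split link. Kotelskiy, Lidman, Moore, Watson and
Zibrowius~\cite{KLMWZ} proved that, for each non-nugatory circle, the twisted knots are pairwise
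distinct once $|m|$ is large. Their threshold depends on the circle, whereas our bound depends on $K$
alone.

The Morton-Franks-Williams inequality~\cite{FW,morton} relates twisting to the braid index whenever
the twisting changes the HOMFLY-PT polynomial. For example, A'Campo, Baader, Ferretti and
Ryffel~\cite{ABFR} use the braid index to constrain the twisting moves which untie a knot with
non-trivial HOMFLY-PT polynomial. The polynomial cannot obstruct a cosmetic change in this way,
because the skein relation then forces it to be independent of the number of twists. We replace it by
homology. What we track is the set of degrees in which a certain map between homology groups fails to
be an isomorphism. This set can be non-empty even when the two groups are abstractly isomorphic.

The paper is organized as follows. Section~\ref{sec:homologies} collects the properties of HOMFLY-PT
and $sl(N)$ homology that we use. In Section~\ref{sec:families} we define twist families and state the
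theorem. In Section~\ref{sec:maps} we construct maps between the $sl(N)$ homologies of consecutive
members of a family and define their defect. In Section~\ref{sec:nonvanishing} we show that the defect
is non-empty if the twisting is not nugatory. In Section~\ref{sec:shape} we bound its size from below
and prove the theorem. Section~\ref{sec:conjectures} contains a conjecture about twisting on more
strands.

The reader will need some acquaintance with \cite{BN1,KR,rasmussen}.

\section{The link homologies}
\label{sec:homologies}

In this section we state the known results on which the proof rests. Coefficients are rational unless
we say otherwise. Grading conventions in the literature differ by passing to the mirror image, which
affects none of our statements.

Let $\Hb^{i,j,k}(K)$ be the reduced HOMFLY-PT homology of a knot $K$ \cite{KR2}, graded as
in~\cite{rasmussen}. Thus $i$ is the $q$-degree and $j$ is the $a$-degree, which is even. Let
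$\Hb_N^I(K)$ be the part of $q$-degree $I$ of the reduced $sl(N)$ homology~\cite{KR}, summed over all
homological degrees.

\begin{defn}
The \emph{support} of $K$ is the finite non-empty set
$$S(K)=\{(i,j)\in\bZ^2\mid \Hb^{i,j,k}(K)\neq0\text{ for some }k\}.$$
For a finite non-empty set $X\subset\bZ^2$, we write $\spn X$ for the difference between the largest and
the smallest value of $j$ on $X$.
\end{defn}

We use the following five facts.
\begin{enumerate}
\item[(H1)] We have $\spn S(K)\leq 2(b(K)-1)$. Indeed, up to an overall shift, $j/2$ is the Hochschild
degree over a polynomial ring in $b(K)-1$ variables~\cite{Kh}.
\item[(H2)] Given $K$, for all sufficiently large $N$ we have $\Hb_N^I(K)\neq0$ if and only if $I=i+Nj$
for some $(i,j)\in S(K)$ \cite[Theorem 1]{rasmussen}.
\item[(H3)] For every $N\geq1$ there is a spectral sequence from $\Hb(K)$ to $\Hb_N(K)$ whose $r$-th
differential changes $(i,j)$ by $(2rN,-2r)$, for $r\geq 1$. The degree $i+Nj$ becomes the $q$-degree of
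the limit. For $N=1$ the limit is one-dimensional, in $q$-degree $0$. For $N=2$ it is reduced Khovanov
homology \cite[Theorem 2]{rasmussen}.
\item[(H4)] The set $S(K)$ is invariant under $(i,j)\mapsto(-i,j)$ \cite{GHM}.
\item[(H5)] For $N\geq2$ there is an integer $s_N(K)$ such that the unreduced $sl(N)$ homology of $K$ is
non-zero in the $q$-degrees $s_N(K)\pm(N-1)$. If $K$ and $K'$ are joined by a connected oriented
cobordism of genus $g$, then $|s_N(K)-s_N(K')|\leq2(N-1)g$ \cite{lobb1,lobb2,wu}.
\end{enumerate}
We draw two simple consequences.

\begin{lem}
\label{lem:lines}
Let $\lambda\neq0$. Neither the line $i+j=\lambda$ nor the line $i-j=\lambda$ meets $S(K)$ in exactly one
point.
\end{lem}
\begin{proof}
For $N=1$ the differentials in (H3) preserve $i+j$ and change $j$. If $S(K)$ had exactly one point on the
line $i+j=\lambda$, the homology at that point would survive. This is impossible, because the limit lies in
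$q$-degree $0$. The other line is handled by (H4).
\end{proof}

\begin{lem}
\label{lem:sN}
The integer $s_N(K)$ lies between the smallest and the largest $I$ with $\Hb^I_N(K)\neq0$.
\end{lem}
\begin{proof}
The unreduced complex is free over $\bQ[x]/(x^N)$, where $x$ is the variable at the base point. So it has
a filtration whose quotients are copies of the reduced complex, with $q$-shifts $1-N,3-N,\ldots,N-1$. Now
apply the first part of (H5).
\end{proof}

\section{Twist families}
\label{sec:families}

A \emph{crossing circle} for an oriented knot $K\subset S^3$ is the boundary $c$ of a disc which meets $K$
transversely in two points of opposite sign. The exterior $V$ of $c$ is a solid torus containing $K$.
Cutting along the disc, we write $K$ as the annular closure of a $(2,2)$-tangle $T$.

Let $\tau$ be the full twist on two oppositely oriented strands. Its handedness is fixed in
Section~\ref{sec:maps}. We denote vertical stacking by juxtaposition, with the left factor on top.

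\begin{defn}
The \emph{twist family} of $(K,c)$ consists of the closures $K_n$ of the tangles $\tau^{-n}T$, for
$n\in\bZ$. For $m\neq0$ we say that $K_m$ arises from $K=K_0$ by a \emph{generalized crossing change of
order $m$}. The circle $c$ is \emph{nugatory} if it bounds a disc in $S^3\setminus K$ or, equivalently, if
$V$ has a meridional disc disjoint from $K$.
\end{defn}

A homeomorphism of $V$ carries $K_0$ to $K_n$. So if $c$ is nugatory for one member of the family, it is
nugatory for all of them.

\begin{thm}
\label{thm:main}
Suppose that $K'$ arises from $K$ by a generalized crossing change of order $m\neq0$ along a circle which
is not nugatory. Then the following hold.
\begin{enumerate}
\item $\spn\bigl(S(K)\cup S(K')\bigr)\geq2|m|+2$.
\item $b(K)+b(K')\geq|m|+2$.
\item If $K'$ is isotopic to $K$, then $|m|\leq\frac12\spn S(K)-1\leq b(K)-2$.
\end{enumerate}
\end{thm}

The proof takes up Sections~\ref{sec:maps}--\ref{sec:shape}. Recall Ohyama's inequality
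$\operatorname{cr}(K)\geq2(b(K)-1)$, where $\operatorname{cr}$ is the crossing number~\cite{ohyama}.

\begin{exe}
For $m\geq1$, the pretzel knot $P(1,1,2m-1)$ is non-trivial and arises from the unknot $P(1,1,-1)$ by a
generalized crossing change of order $\pm m$. It has a diagram with $2m+1$ crossings, so its braid index
is at most $m+1$. Hence equality holds in (2), and by (H1) and the proof of (2) also in (1).
\end{exe}

The following statements are immediate from the theorem and Ohyama's inequality.

\begin{cor}
\begin{enumerate}
\item A non-trivial knot which is untied by one generalized crossing change of order $m$ has braid index
at least $|m|+1$.
\item For $B\geq1$, the twist family of a non-nugatory circle has at most $2B-1$ members of braid index at
most $B$.
\item The order of a cosmetic generalized crossing change on $K$ satisfies
$|m|\leq\frac12\operatorname{cr}(K)-1$.
\end{enumerate}
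\end{cor}

\section{The twisting maps}
\label{sec:maps}

Here is the idea of the proof. Consecutive members of a twist family are related by a map on $sl(N)$
homology which preserves the $q$-degree. The cones of these maps are all the same, except that each twist
shifts them by $2N$. When we compose $m$ of the maps, the lowest degree of the first cone and the highest
degree of the last one have nothing to cancel against. So both degrees occur in the homology of $K_0$ or
of $K_m$. For large $N$, a shift by $2N$ is a shift by $2$ in the $a$-degree.

Fix $N\geq2$. Khovanov and Rozansky~\cite{KR} associate to an oriented tangle $X$ a bounded complex $C(X)$
over a homotopy category of graded matrix factorizations. It is an invariant up to homotopy equivalence,
and glueing of tangles corresponds to the tensor product. We write $\{k\}$ for a shift by $k$ in the
$q$-degree. We suppress homological shifts and the $\bZ/2$-grading of the factorizations, since they play
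no role.

There are two crossingless tangles without circles which have the same oriented boundary as $\tau$. We
denote the identity tangle by $\one$ and the cup-cap tangle by $E$, and use the same letters for their
factorizations. Let $x$ and $y$ be the endomorphisms of $E$, of degree $2$, given by the variables on its
upper and its lower arc. There are saddle morphisms
$$s\colon\one\to E\quad\text{and}\quad s'\colon E\to\one$$
of degree $N-1$. A circle evaluates to $A=\bQ[x]/(x^N)$, up to a shift. Up to non-zero scalars, a saddle
which merges a circle into an arc acts by the multiplication $\mu$ of $A$, and a saddle which splits off a
circle acts by the comultiplication
$$\delta(u)=u\sum_{k=0}^{N-1}x^ky^{N-1-k}\in A\otimes A=A[y]/(y^N).$$
Krasner~\cite{krasner} (see also~\cite{lobb3}) proved that, for one of the two choices of handedness,
\begin{equation}
\label{eq:krasner}
C(\tau)\simeq\Bigl(E\{1-N\}\xra{x-y}E\{-1-N\}\xra{s'}\one\{-2N\}\Bigr).
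\end{equation}
We take $\tau$ to have this handedness.

The variables at the upper left and the lower left endpoint act equally on $\one$, so $(x-y)s=0$. Thus we
can make the following definition.

\begin{defn}
Let $f\colon\one\to C(\tau)$ be the chain map, of $q$-degree $0$, given by $s\colon\one\to E\{1-N\}$. Its
cone is
$$Q=\Bigl(\one\xra{s}E\{1-N\}\xra{x-y}E\{-1-N\}\xra{s'}\one\{-2N\}\Bigr).$$
\end{defn}

For $N=2$ this is the complex $Q_2$ of Hogancamp~\cite{hogancamp}. The next lemma is the $sl(N)$ version
of the fact that $Q_2$ kills turnbacks and absorbs twists.

\begin{lem}
\label{lem:Q}
The complex $QE$ is contractible, and $Q\,C(\tau^n)\simeq Q\{-2Nn\}$ for all $n\in\bZ$.
\end{lem}
\begin{proof}
The tangle $EE$ is $E$ together with a circle. Let $A$ act on $E$ through its upper arc. Up to non-zero
scalars and shifts, $QE$ is obtained by tensoring $E$ over $A$ with
\begin{equation}
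\label{eq:four}
0\to A\xra{\delta}A[y]/(y^N)\xra{x-y}A[y]/(y^N)\xra{\mu}A\to0 .
\end{equation}
In $A[y]$ we have $y^N=y^N-x^N=(y-x)\delta(1)$, and both factors are monic in $y$. Therefore
\eqref{eq:four} is exact. It is a bounded complex of free graded $A$-modules, so it is contractible. This
proves the first claim.

By \eqref{eq:krasner}, $\one\{-2N\}$ is a subcomplex of $C(\tau)$, and both terms of the quotient are
shifts of $E$. The product of $Q$ with this quotient is contractible, by the first claim. Hence
$Q\,C(\tau)\simeq Q\{-2N\}$. The general case follows, because $C(\tau)C(\tau^{-1})\simeq\one$.
\end{proof}

Now fix a twist family, and put a base point on one of the two closing arcs. Given a complex $X$ with the
same boundary as $\tau$, form $X\,C(T)$, close it up, take the homology of each factorization and reduce at
the base point. Call the resulting complex of graded vector spaces $\Phi(X)$. The functor $\Phi$ preserves
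cones, shifts and homotopy equivalences, and the homology of $\Phi(C(\tau^{-n}))$ is $\Hb_N(K_n)$.

\begin{defn}
The \emph{defect} $D_N\subset\bZ$ of the family is the finite set of $q$-degrees in which the homology of
$\Phi(Q\{2N\})$ is non-zero.
\end{defn}

\begin{lem}
\label{lem:rules}
Let $r<r'$ and $I$ be integers, and consider the sets $D_N+2Nn$ for $r\leq n<r'$.
\begin{enumerate}
\item If $I$ lies in none of them, then $\Hb_N^I(K_r)\cong\Hb_N^I(K_{r'})$.
\item If $I$ lies in exactly one of them, then $\Hb_N^I(K_r)$ or $\Hb_N^I(K_{r'})$ is non-zero.
\end{enumerate}
\end{lem}
\begin{proof}
Tensoring $f$ with $C(\tau^{-n-1})$ gives a chain map $C(\tau^{-n-1})\to C(\tau^{-n})$ of $q$-degree $0$.
By Lemma~\ref{lem:Q} its cone is homotopy equivalent to $Q\{2N(n+1)\}$. Applying $\Phi$, we get maps
$$g_n\colon\Hb_N^I(K_{n+1})\to\Hb_N^I(K_n),$$
and $g_n$ is an isomorphism if and only if $I\notin D_N+2Nn$. In case (1) the composite
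$g_r\cdots g_{r'-1}$ is therefore an isomorphism. In case (2) exactly one factor is not an isomorphism, so
neither is the composite. Its source and target cannot both be zero.
\end{proof}

\section{Non-vanishing of the defect}
\label{sec:nonvanishing}

In this section we assume that $c$ is not nugatory. We first show that the defect is non-empty in Khovanov
homology, and then transfer this to large $N$ through HOMFLY-PT homology.

The topological input is the following result on annular Khovanov homology~\cite{APS}.

\begin{thm}[Xie, Xie-Zhang]
\label{thm:XZ}
If the annular Khovanov homology over $\bC$ of a link $L$ in a solid torus is concentrated in annular
degree $0$, then $L$ is disjoint from some meridional disc.
\end{thm}

Indeed, there is a spectral sequence from the annular Khovanov homology of the mirror of $L$ to the annular
instanton homology of $L$, and it preserves the annular degree~\cite{xie}. By \cite[Theorem 8.2]{XZ}, the
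top annular degree of the latter is the minimum of $2g(F)+|F\cap L|$ over all connected oriented surfaces
$F$ bounded by a meridian.

For the next lemma we work in Bar-Natan's category of dotted cobordisms over $\bQ$, in which two dots on
one component give zero~\cite{BN1,BN2}. We choose the sign of the $q$-grading so that a dot has degree $2$
and a saddle has degree $1$. Formula~\eqref{eq:krasner} holds in this category with $N=2$, by delooping and
Gaussian elimination. So all of Section~\ref{sec:maps} applies word for word, with reduced Khovanov
homology in place of $\Hb_N$. Let $D$ be the resulting defect.

\begin{lem}
\label{lem:Kh}
The set $D$ is non-empty. Consequently, the set of $q$-degrees which occur in the reduced Khovanov homology
of the knots $K_n$, for $n\geq0$, is unbounded.
\end{lem}
\begin{proof}
By delooping and Gaussian elimination, the complex of $T$ is homotopy equivalent to a complex $M$ with two
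properties. Its terms are direct sums of shifts of $\one$ and $E$, and no matrix entry of its differential
is an isomorphism. All morphisms between $\one$ and $E$ have non-negative degree, and those of degree $0$
are multiples of an identity. So every non-zero entry of the differential of $M$ strictly lowers the shift.

Some shift of $\one$ occurs in $M$. Otherwise the annular closure of every term of $M$ would consist of
inessential circles, and the annular Khovanov homology of $K$ would be concentrated in annular degree $0$.
By Theorem~\ref{thm:XZ}, $c$ would then be nugatory. Let $k_0$ be the smallest shift with which $\one$
occurs.

Let $W$ be the reduced homology of the closure of $Q$. This closure is the cone of a map from the complex
of the two-component unlink to that of a Hopf link. These links have different Jones polynomials, so
$W\neq0$. Let $I_0$ be the smallest $q$-degree of $W$.

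The complex $\Phi(Q)$ is homotopy equivalent to the reduced closure of $QM$. Filter the latter by the shift
in $M$. On the first page of the spectral sequence, each summand $\one\{k\}$ of $M$ contributes $W\{k\}$.
The summands $E\{k\}$ contribute nothing, by Lemma~\ref{lem:Q}. In $q$-degree $I_0+k_0$ the first page is
therefore non-zero and is concentrated in the single filtration level $k_0$. All further differentials
preserve the $q$-degree and change the filtration level. Hence $\Phi(Q)$ has non-zero homology, and
$D\neq\emptyset$.

Let $I$ be the largest element of $D$. Among the sets $D,D+4,\ldots,D+4(n-1)$, the integer $I+4(n-1)$ lies
only in the last one. By Lemma~\ref{lem:rules} it occurs as a $q$-degree for $K_0$ or for $K_n$, and for
large $n$ it must occur for $K_n$.
\end{proof}

\begin{lem}
\label{lem:nonempty}
For all sufficiently large $N$, the set $D_N$ is non-empty.
\end{lem}
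\begin{proof}
Suppose that $D_N=\emptyset$ for infinitely many $N$, and fix $n>0$. Choose such an $N$ so large that (H2)
holds for $K_0$ and $K_n$, and that $(i,j)\mapsto i+Nj$ is injective on $S(K_0)\cup S(K_n)$. By
Lemma~\ref{lem:rules}, $\Hb_N^I(K_n)\cong\Hb_N^I(K_0)$ for all $I$. Hence $S(K_n)=S(K_0)$.

This holds for every $n>0$. By (H3) with $N=2$, the $q$-degrees of the reduced Khovanov homology of all
the $K_n$ with $n\geq0$ then lie in one finite set. This contradicts Lemma~\ref{lem:Kh}.
\end{proof}

\section{The shape of the defect}
\label{sec:shape}

In this section we prove Theorem~\ref{thm:main}. Exchanging $K$ and $K'$ if necessary, we may assume that
$K=K_0$ and $K'=K_m$ with $m>0$.

\subsection{The defect as a subset of the plane}

We make the following choices, in this order.
\begin{enumerate}
\item Choose an integer $R\geq0$ such that $|i|,|j|\leq R$ on $S(K_0)\cup S(K_1)$. Put $n=2R+2$ and
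$J=\{-n,0,1,m,n\}$.
\item Choose $R'$ such that $|i|\leq R'$ on $S(K_r)$ for all $r\in J$.
\item Choose $N>R'$, with $N\geq 2$, so large that (H2) holds for all $K_r$ with $r\in J$ and that
$D_N\neq\emptyset$. This is possible by Lemma~\ref{lem:nonempty}.
\end{enumerate}
Let $\Sigma=\{(i,j)\in\bZ^2\mid |i|\leq R',\ j\text{ even}\}$. Since $N>R'$, the map $\pi(i,j)=i+Nj$ is
injective on $\Sigma$. For $z\in\Sigma$ and $r\in J$, we thus have $z\in S(K_r)$ if and only if
$\Hb_N^{\pi(z)}(K_r)\neq0$.

By Lemma~\ref{lem:rules}(2) with $r=0$ and $r'=1$, we have $D_N=\pi(P)$ for a unique non-empty subset
$$P\subset S(K_0)\cup S(K_1).$$
Put $P_k=P+(0,2k)\subset\Sigma$. Then $\pi(P_k)=D_N+2Nk$. So Lemma~\ref{lem:rules} gives the following two
rules, for $r<r'$ in $J$ and $z\in\bZ^2$.
\begin{enumerate}
\item[(R1)] If $z$ lies in none of $P_r,\ldots,P_{r'-1}$, then $z\in S(K_r)$ if and only if
$z\in S(K_{r'})$.
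\item[(R2)] If $z$ lies in exactly one of $P_r,\ldots,P_{r'-1}$, then $z\in S(K_r)\cup S(K_{r'})$.
\end{enumerate}
They also hold for $z\notin\Sigma$, since such a point lies in none of the sets involved.

\subsection{A lower bound for the span}

The sharp constants come from the next lemma. We prove it by twisting so often that an edge of $P$ becomes
visible in the homology of a single knot.

\begin{lem}
\label{lem:span}
We have $\spn P\geq4$.
\end{lem}
\begin{proof}
Let $\lambda$ be the maximum of $i+j$ on $P$, and let $F\subset P$ be the set where it is attained. Consider
the line
$$\Lambda\colon\quad i+j=\lambda+2(n-1).$$
Since $\lambda\geq-2R$, the right-hand side exceeds $2R$. So it is non-zero, and $\Lambda$ misses $S(K_0)$.
The line also misses $P_0,\ldots,P_{n-2}$, and it meets $P_{n-1}$ in $F+(0,2(n-1))$. By (R1) and (R2),
with $r=0$ and $r'=n$,
$$S(K_n)\cap\Lambda=F+(0,2(n-1)).$$
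Lemma~\ref{lem:lines} now shows that $F$ has at least two points.

Similarly, let $\lambda'$ be the maximum of $i-j$ on $P$, attained on $F'\subset P$. The line
$\Lambda'\colon i-j=\lambda'+2n$ misses $S(K_0)$ and $P_{-n+1},\ldots,P_{-1}$, and $\lambda'+2n>0$. The
rules with $r=-n$ and $r'=0$ give
$$S(K_{-n})\cap\Lambda'=F'-(0,2n).$$
So $F'$ has at least two points as well.

Choose $u,u'\in F$ with $j(u)>j(u')$, and $v,v'\in F'$ with $j(v)<j(v')$. By maximality,
$$i(u')+j(u')\geq i(v')+j(v')\quad\text{and}\quad i(v')-j(v')\geq i(u')-j(u').$$
Adding these inequalities gives $j(u')\geq j(v')$. All values of $j$ on $P$ are even, so
$$j(u)\geq j(u')+2\geq j(v')+2\geq j(v)+4. \qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $z_-$ and $z_+$ be points of $P$ at which $j$ is smallest and largest, respectively. Among
$P_0,\ldots,P_{m-1}$, the point $z_-$ lies only in $P_0$, and the point $z_++(0,2(m-1))$ lies only in
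$P_{m-1}$. By (R2), both points belong to $S(K)\cup S(K')$. Lemma~\ref{lem:span} gives
$$\spn\bigl(S(K)\cup S(K')\bigr)\geq\spn P+2(m-1)\geq2m+2,$$
which is (1). If $K'$ is isotopic to $K$, then $S(K')=S(K)$, and (3) follows from (1) and (H1).

For (2) we have to show that the two supports are not far apart. Let $\alpha\leq\beta$ be the extreme values
of $j$ on $S(K)$, and $\alpha'\leq\beta'$ those on $S(K')$. The tangle $E\tau^{-m}$ is isotopic to $E$.
Hence one oriented saddle turns each of $K$ and $K'$ into the same link, the closure of $ET$. This gives a
connected cobordism of genus one from $K$ to $K'$. By Lemma~\ref{lem:sN}, (H2) and (H5),
$$(N\alpha'-R')-(N\beta+R')\leq s_N(K')-s_N(K)\leq2(N-1).$$
Since $R'<N$, we get $\alpha'-\beta<4$, and so $\alpha'-\beta\leq2$ by parity. In the same way
$\alpha-\beta'\leq2$. Therefore
\begin{align*}
2m+2&\leq\spn\bigl(S(K)\cup S(K')\bigr)\leq\spn S(K)+\spn S(K')+2\\
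&\leq2(b(K)-1)+2(b(K')-1)+2,
\end{align*}
where the last step is (H1). This proves (2). \qed

\section{A conjecture about more strands}
\label{sec:conjectures}

One can twist along any unknotted circle $c$ disjoint from $K$. Let $\eta$ be the minimal number of points
in which a disc bounded by $c$ meets $K$, and let $\omega$ be the absolute value of the linking number. We
expect the following uniform bound, of which we have no proof.

\begin{conj}
For every $\eta$ there is a constant $C_\eta$, independent of $K$ and $c$, such that the knot $K'$ obtained
from $K$ by $m$ full twists along $c$ satisfies
$$b(K)+b(K')\geq\tfrac12(\eta-\omega)\,|m|-C_\eta.$$
\end{conj}

Theorem~\ref{thm:main} is the case $\eta=2$, $\omega=0$, with the optimal constant $C_2=-2$ for $m\neq 0$.
Two steps of our proof do not carry over. On more strands the full twist has several eigenvalues, so a
single cone no longer controls the family. Moreover, the results of Xie and Zhang detect the minimum of
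$2g(F)+|F\cap K|$, which can be smaller than $\eta$.

\end{document}
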